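# Extending Orthogonal Planar Graph Drawings in Optimal Single-Exponential Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Given a connected graph and a planar orthogonal drawing of a connected subgraph, we want to complete the drawing with as few bends as possible. Bhore, Ganian, Khazaliya, Montecchiani and Nöllenburg (SoCG 2023) showed that this problem is fixed-parameter tractable in the number $\kappa$ of missing vertices and edges. Their stated running time is $2^{\kappa^{O(1)}}\cdot n$, where $n$ is the size of the given drawing. We give a deterministic algorithm with running time $2^{O(\kappa)}\cdot n$ and prove that it is optimal: although the problem is planar, the Exponential Time Hypothesis excludes time $2^{o(\kappa)}\cdot n^{O(1)}$. The same reduction rules out a polynomial kernel unless $\mathsf{NP}\subseteq\mathsf{coNP/poly}$. The algorithm rests on two facts about a vertical chord of a face. An optimal extension crosses the chord only $O(\kappa)$ times, and only the order of these crossings relative to $O(\kappa)$ precomputed heights matters.

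**Keywords:** orthogonal drawings, bend minimization, extension problems, Exponential Time Hypothesis, kernelization

## 1 Introduction

In a drawing extension problem, a subgraph $H$ of a graph $G$ has already been drawn, and the rest of $G$ must be added without changing that drawing. Such problems arise when a network grows while its layout should stay stable. Their complexity depends on the drawing style. Extensibility of planar topological drawings can be tested in linear time [1], whereas it is NP-hard for planar straight-line drawings [18].

We consider planar orthogonal drawings, in which edges consist of horizontal and vertical segments and the usual objective is to minimize the number of bends. When nothing is pre-drawn, this takes polynomial time for a fixed embedding [19] and is NP-hard otherwise [12]. Angelini, Rutter and T P [2] showed that the existence of an orthogonal extension can be decided in linear time, and that minimizing its bends is NP-hard even for a fixed embedding.

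Bhore, Ganian, Khazaliya, Montecchiani and Nöllenburg [3] parameterized this problem, called Bend-Minimal Orthogonal Extension (BMOE), by the number $\kappa$ of missing vertices and edges. For connected $G$ and $H$ they obtained a fixed-parameter algorithm with stated running time $2^{\kappa^{O(1)}}\cdot n$. To our knowledge, this is the best bound so far. Their treatment of the outer face creates $2^{O(\kappa^2\log\kappa)}$ branches. Their dynamic program then uses $O(\kappa^8)$ grid points in each of a family of regions, and runs on a tree decomposition whose width is bounded by $(4+4\kappa)^{4\kappa}$. In contrast, many planar problems have parameterized algorithms that are even subexponential, so the right dependence on $\kappa$ was unclear.

**Contributions.** We determine this dependence up to the constant in the exponent.

- BMOE can be solved in time $2^{O(\kappa)}\cdot n$ (Theorem 11).
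- BMOE cannot be solved in time $2^{o(\kappa)}\cdot n^{O(1)}$ unless the Exponential Time Hypothesis (ETH) fails, and it has no polynomial kernel unless $\mathsf{NP}\subseteq\mathsf{coNP/poly}$ (Theorem 18).

In Section 2, an exchange argument shows that a rectangle avoiding the given drawing meets only $O(\kappa)$ segments of an optimal extension. Section 3 uses this to reduce BMOE to drawing a graph inside a simple polygon. We take from [3] the idea of framing the outer face and cutting it open.

Section 4 contains the main geometric step. We cut the polygon into rectangles along vertical chords, and let each attachment point of the missing subgraph define at most one interval on each chord. The crossings on a chord can then be moved freely, at no cost in bends, as long as they respect these intervals. The intervals are of the kind propagated in algorithms for a single minimum-link path [7, 17], and one of our deformations generalizes the pruning operation of [3]. Section 5 turns this into a dynamic program. Its records describe partial drawings only up to isomorphism, which avoids a factor $\log\kappa$ in the exponent.

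Section 6 proves the lower bounds. A long corridor in the given drawing stores a few large tables, and the missing subgraph has to look up consistent rows in them. The strategy of keeping the parameter linear by allowing instances of size $2^{\varepsilon N}$ is due to Marx, Pilipczuk and Pilipczuk [16], who used it for planar Steiner Tree. Our rigid spirals are similar in spirit to the tendrils of Garg and Tamassia [12].

**Related work.** Fixed-parameter extension algorithms are also known for 1-planar drawings [11], for crossing minimization [13] and, through recent work of Chekan, Ganian and Korchemna [6], for upward planar drawings. The last of these also runs a dynamic program over a tree of strips of a face, though it has no bends to count. The authors of [11] and [6] ask about ETH-tight bounds, subexponential algorithms or kernels for their problems. Our results settle the corresponding questions for BMOE.

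Without a pre-drawn part, bend minimization parameterized by treewidth is in XP [10] and W[1]-hard [15]. Further parameters are studied in [9].

## 2 Preliminaries and Basic Tools

We use standard notions of parameterized complexity. ETH [14] states that, for some $\delta>0$, 3-SAT on $N$ variables cannot be solved in time $2^{\delta N}N^{O(1)}$.

**Basic definitions.** An *orthogonal drawing* maps vertices to distinct points and edges to simple polylines made of horizontal and vertical *edge-segments*. All our drawings are planar. A *bend* is an inner point of an edge at which the edge changes direction. A *feature point* is a vertex or a bend. Rectangles and polygons are closed regions with axis-parallel sides.

A *rescaling* is an increasing homeomorphism of $\mathbb R$. Every increasing injection between finite sets of reals extends to a rescaling. A *stretch* is a map $(x,y)\mapsto(\psi(x),\varphi(y))$, where $\psi$ and $\varphi$ are rescalings. Stretches preserve orthogonality, planarity and the number of bends.

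**Problem Statement.** We work in the setting of [3]. The graph $G$ is simple, connected and planar, with maximum degree at most four. The subgraph $H$ is connected and has an orthogonal drawing $\Gamma(H)$ with $n$ feature points. The vertices and edges of $G$ outside $H$ are *missing*, and $\kappa$ is their total number. An *anchor* is a vertex of $H$ incident to a missing edge. A *$\beta$-extension* is an orthogonal drawing of $G$ that agrees with $\Gamma(H)$ on $H$ and has at most $\beta$ bends on the missing edges.

> **Bend-Minimal Orthogonal Extension (BMOE)**
> **Input:** $(G,H,\Gamma(H))$ and an integer $\beta$.
> **Problem:** Does $\Gamma(H)$ have a $\beta$-extension?

If $H$ is empty, we draw one vertex arbitrarily. We assume that $\Gamma(H)$ has integer coordinates and that arithmetic has unit cost. For arbitrary coordinates, the small offsets in Section 3 can be treated symbolically.

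**Patterns and fillings.** A *pattern* is a simple graph of maximum degree at most four in which some vertices of degree one are named as *terminals*, such that every component contains a terminal. Its *size* is its number of edges. Two patterns are considered equal if some isomorphism between them preserves the names of the terminals.

Let $P$ be a simple polygon, and assign to the terminals of a pattern $A$ distinct non-corner points of $\partial P$, called *ports*. A *filling* of $P$ with $A$ is an orthogonal drawing of $A$ in $P$ that places each terminal at its port and otherwise avoids $\partial P$. In particular, edges meet $\partial P$ perpendicularly.

**Basic Tools.** We use the following known results.

- **(K1)** There are at most $12^m$ rooted connected plane multigraphs with $m$ edges [21]. They can be listed in time $2^{O(m)}$ by recursion on the root edge.
- **(K2)** A biconnected plane graph with an outer edge $zz'$ has an embedding-preserving visibility representation in which $z$ is bottommost [20]. In it, vertices are disjoint horizontal bars, and edges are non-overlapping vertical segments that meet only the bars of their endpoints.
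- **(K3)** Consider a connected bend-free orthogonal drawing in which every face, including the outer one, is bounded by a rectangle. Every placement of the vertices that keeps the direction of each edge and gives it positive length is again planar, with the same embedding [19], [8, Chapter 5].
- **(K4)** The vertical decomposition of a simple polygon can be computed in linear time [5].

**Lemma 1.** *Fix named points on the boundary of a disk. There are $2^{O(k)}$ patterns of size at most $k$ that can be drawn in the disk with these points as terminals. They can be listed, and two of them can be tested for equality, in time $2^{O(k)}$.*

*Proof.* Adding the boundary circle to such a drawing gives a connected plane multigraph with at most $3k$ edges. Rooted at a fixed terminal, it determines the pattern, so (K1) applies. To test equality, number the edges around each vertex of one pattern, and try all $2^{O(k)}$ such numberings of the other. An isomorphism that respects the numberings is determined by its values on the terminals. ∎

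**Lemma 2.** *Suppose that a pattern of size $k$ has a planar, not necessarily orthogonal, drawing in a rectangle $B$ with its terminals at given ports. Then $B$ has a filling with this pattern and these ports that has $O(k)$ bends.*

*Proof.* Number the ports $p_1,\dots,p_q$ counterclockwise from the top left corner. Subdivide every edge twice and merge all terminals into one vertex $z$ outside $B$. Add vertices and edges to obtain a triangulation with a new outer edge $zz'$ in the angle between the edges of $p_q$ and $p_1$.

Apply (K2), and then delete the added elements and the bar of $z$. Replace every remaining bar by a point, reconnecting its at most four edges with $O(1)$ bends in a thin box around the bar. Up to a reflection, we obtain a drawing with $O(k)$ bends whose terminal edges point downwards, in the order $p_1,\dots,p_q$ from left to right.

Place this drawing in the middle of a rectangle $B'$ obtained by shrinking $B$ very slightly. Lead each terminal edge to the side of $B'$ that corresponds to its port, using nested turns. This takes one bend for the left and right sides, none for the bottom, and two for the top.

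It remains to work in the thin strip between a side of $B'$ and the corresponding side of $B$. There we must connect coordinates $a_1<a_2<\cdots$ to coordinates $b_1<b_2<\cdots$. First shift the edges with $a_i<b_i$ in decreasing order of $i$, and then those with $a_i>b_i$ in increasing order of $i$. This creates no crossing and at most two bends per edge. ∎

**Lemma 3.** *There is a constant $c$ with the following property. Let $\Gamma$ be a connected orthogonal drawing that arises from a nonempty connected drawing $\Gamma_0$ by adding vertices and at most $k$ edges. Let $B$ be a rectangle disjoint from $\Gamma_0$, with no feature point on its boundary and no corner on $\Gamma$. Suppose that $\Gamma$ has the fewest bends among the drawings of its graph that extend $\Gamma_0$ and lie in $\Gamma\cup B$. Then at most $ck$ edge-segments of $\Gamma$ meet $B$.*

*Proof.* Let $Y$ be the component of $\Gamma\setminus\operatorname{int}B$ that contains $\Gamma_0$. Put $T=Y\cap\partial B$ and $Z=(\Gamma\setminus Y)\cup T$, so that $\Gamma\cap B\subseteq Z$. If $T$ is empty, then $\Gamma$ avoids $B$ by connectivity. Assume therefore that $T\neq\emptyset$.

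A piece of an edge that leaves $B$ and returns to $B$ is a component of $\Gamma\setminus\operatorname{int}B$ by itself. Hence $Z$ contains at most one arc of each added edge. It follows that $Z$ is a drawing of a pattern of size at most $k$ with terminal set $T$.

We claim that this pattern can be drawn inside $B$. Take a minimal tree in $Y$ that contains $T$. Thicken it to a closed topological disk $D$ that meets $Z\cup B$ exactly in $T$, with $T\subseteq\partial D$. The disks $D$ and $B$ meet only in $T$, so $T$ has the same cyclic order on both boundaries, up to reversal. On the sphere, the complement of $\operatorname{int}D$ is a disk containing $Z$. It can be mapped homeomorphically onto $B$ while fixing $T$, which proves the claim.

By Lemma 2, we can replace $Z$ by a filling of $B$ with $O(k)$ bends, and this creates no bend at $T$. By minimality, $Z$ itself has $O(k)$ bends, and thus $O(k)$ edge-segments. ∎

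## 3 Initial Branching

We reduce BMOE to the following problem, treating all faces of $\Gamma(H)$ at once.

> **Bend-Minimal Filling (BMF)**
> **Input:** A simple polygon $P$ with $n$ corners, a pattern $A$ of size $k$, and ports for its terminals. No port on a horizontal side has the $x$-coordinate of a corner.
> **Task:** Compute the minimum number of bends in a filling of $P$ with $A$, or $\infty$ if there is no filling.

**Lemma 4.** *If BMF can be solved in time $2^{O(k)}\cdot n$, then BMOE can be solved in time $2^{O(\kappa)}\cdot n$.*

*Proof.* Let $K$ be the set of points at $L_\infty$-distance at most $\frac14$ from $\Gamma(H)$. This set is connected, and its boundary consists of disjoint simple closed curves, one in each face. A *stub* is a segment of length $\frac14$ that leaves an anchor in a direction not used by $H$. Choose a topmost feature point $(x^*,y^*)$ of $\Gamma(H)$ and let
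$$\zeta=[x^*+\tfrac18,\;x^*+\tfrac14]\times[y^*+\tfrac14,\;\infty).$$

Consider an extension with the fewest bends, if any extension exists. Apply a stretch that fixes all integers, so that every coordinate of a feature point is either an integer or at distance more than $\frac14$ from all integers. Now the missing edges meet $K$ only in stubs. They meet $\zeta$ only in horizontal segments that cross it completely. By Lemma 3, applied to a long initial part of $\zeta$, the number $q$ of these segments is at most $c\kappa$.

Let $B_q$ be the bounding box of $K$, enlarged by $q+1$ on each side. A second stretch, which fixes the bounding box of $K$ pointwise, moves the $q$ crossings to the heights $y^*+1,\dots,y^*+q$ and the whole drawing into the interior of $B_q$.

The closures of the components of $B_q\setminus(K\cup\zeta)$ are simple polygons. They have $O(n)$ corners in total and can be found in linear time by walking around the faces. Take as ports the tips of the used stubs and the $2q$ ends of the crossings of $\zeta$. Ports on horizontal sides have integer $x$-coordinates, while corners do not. Since $G$ is connected, the extension induces fillings of these polygons. Their patterns have total size at most $\kappa+q$.

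The algorithm branches on the set of used stubs, on $q\le c\kappa$, and on a pattern for each polygon that has a port, with total size at most $\kappa+q$. There are $2^{O(\kappa)}$ ways to distribute the sizes, so by Lemma 1 there are $2^{O(\kappa)}$ branches.

In each branch, we join the patterns across $\zeta$ and attach them to the anchors through the stubs. We keep the branch if the result is isomorphic, with the anchors fixed, to the graph formed by the missing edges. This is tested as in Lemma 1. We then solve BMF in each polygon and add up the values.

In a kept branch, any choice of fillings combines with the stubs and the segments across $\zeta$ to an extension without further bends. One kept branch corresponds to the optimal extension above. Thus the smallest sum is the optimum. ∎

## 4 Discretizing the Instances

Fix an instance of BMF, and note that it has at most $2k$ ports. Our aim is to describe the crossings of a filling with a vertical chord by $O(k)$ bits of geometric information.

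### 4.1 Cells, Doors and Windows

At every reflex corner of $P$, prolong the vertical side into $P$ until it hits $\partial P$. We call the resulting open segments *doors*, and we identify a door with its open interval of heights when convenient. The doors cut $P$ into $O(n)$ rectangles, called *cells*. Joining two cells when they share a door gives a tree, which we root arbitrarily.

For a cell $R$, let $P_R$ be the union of $R$ and its descendants. If $R$ is not the root, let $d_R$ be the door to its parent. No port is an endpoint of a door. Hence every port belongs to exactly one cell and is not a corner of that cell.

**Definition 5.** *For a cell $R$ and a port $p$ of $P$ that lies in $P_R$, define the* beam *$I_p(R)$ and, if $R$ is not the root, the* window *$J_p(R)$ by*
$$
I_p(R)=\begin{cases}\{y(p)\}&\text{if }p\in R,\\ J_p(R')&\text{if }p\in P_{R'}\text{ for a child }R',\end{cases}
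\qquad
J_p(R)=\begin{cases}I_p(R)\cap d_R&\text{if this is nonempty,}\\ d_R&\text{otherwise.}\end{cases}
$$
*The* span *of $d_R$ is the convex hull of the union of its windows $J_p(R)$.*

Every beam and every window is a single point or an open interval. The span is contained in the door, and it is empty if $P_R$ has no port.

A filling is *generic* if no bend or non-terminal vertex lies on a door. A generic filling is *normal* if it meets every door only within its span. A *partial filling at $R$* is a generic filling of $P_R$, with any pattern, whose ports are the ports of $P$ in $P_R$ together with finitely many points of $d_R$. The latter points are its *exits*. The terminals at the exits are named by their rank from bottom to top. A partial filling at the root has no exits.

### 4.2 Moving the Crossings

**Lemma 6.** *Let $F$ be a normal partial filling at a non-root cell $R$, with exits $y_1<\dots<y_q$. Let $\varphi$ be a rescaling with $\varphi(J)\subseteq J$ for every window $J$ of $d_R$. Then there is a normal partial filling at $R$ with the same pattern, the same number of bends, and exits $\varphi(y_1),\dots,\varphi(y_q)$.*

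*Proof.* We use induction from the leaves. Since $\varphi$ is increasing, it maps the span of $d_R$ into itself. In particular, each $\varphi(y_i)$ lies in $d_R$. So there is a rescaling $\psi$ that is the identity outside $d_R$ and agrees with $\varphi$ on the exits.

Let $\varphi'(y)$ be the median of $y$, $\varphi(y)$ and $\psi(y)$. A pointwise median of three rescalings is a rescaling. Moreover:

- $\varphi'$ is the identity outside $d_R$;
- $\varphi'$ agrees with $\varphi$ on the exits;
- $\varphi'(y)$ lies between $y$ and $\varphi(y)$, so $\varphi'(J)\subseteq J$ for every window $J$ of $d_R$.

Consider a beam $I$ of $R$. The set $I\setminus d_R$ is fixed pointwise by $\varphi'$, and $I\cap d_R$ is empty or a window of $d_R$. Therefore $\varphi'(I)\subseteq I$. This means that $\varphi'$ fixes the height of every port of $P$ on $R$, and that $\varphi'$ satisfies the hypothesis of the lemma at every child of $R$.

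Apply $(x,y)\mapsto(x,\varphi'(y))$, which maps $R$ onto itself, to $F\cap R$. For every child $R'$, apply the induction hypothesis with $\varphi'$ to $F\cap P_{R'}$. The pieces fit together on the doors and form the required partial filling. ∎

**Lemma 7.** *For every filling of $P$ there is a normal filling with the same pattern and the same number of bends.*

*Proof.* Shifting all feature points that lie on doors slightly to the right makes the filling generic. We now process the non-root cells, children before parents. At a cell $R$, we move the crossings of $d_R$ into its span. We keep the crossings of the doors below $R$ within their spans, and do not touch any other door.

If some beam of $R$ misses $d_R$, then the span is all of $d_R$ and there is nothing to do. So assume that every beam of $R$ meets $d_R$. Choose a nonempty compact interval $L\subset d_R$ that contains all crossings of $d_R$ and a point of every beam. Let $\varphi$ be the rescaling that is the identity on $L$ and has slope $\varepsilon<1$ outside $L$. We take $\varepsilon$ so small that $\varphi$ maps all heights of $R$ into $d_R$.

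The map $\varphi$ moves points towards $L$, so it maps every beam into itself. Apply it to the heights of the drawing in $R$, and use Lemma 6 at the children of $R$. The ports and the crossings of $d_R$ do not move, so we again have a filling. Its part in $R$ now uses only heights in $d_R$.

By symmetry, let $d_R$ be on the right side of $R$, and let $[x_0,x_1]$ be the $x$-range of $R$. For small $\delta>0$, the rectangle $[x_1,x_1+\delta]\times\overline{d_R}$ lies in the parent cell and meets only the horizontal segments that cross $d_R$. Thus the filling avoids the top and bottom sides of $Q=[x_0,x_1+\delta]\times\overline{d_R}$. Inside $Q$, rescale the $x$-coordinates, fixing $x_0$ and $x_1+\delta$, so that all feature points in the interior of $Q$ move to the right of $x_1$.

Now every segment that crosses $d_R$ runs through all of $R$. It meets the left side of $R$ at a port or in the span of a child's door. Its height $y\in d_R$ therefore lies in the convex hull of the beams of $R$. In particular, some beam contains a value at most $y$. That beam is convex and meets $d_R$, so its window also contains a value at most $y$. Likewise, some window contains a value at least $y$. Hence $y$ lies in the span of $d_R$. ∎

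Two increasing sequences in $d_R$ have the same *type* if they have the same length and, for every $i$, their $i$-th entries compare in the same way ($<$, $=$ or $>$) with every endpoint of a window of $d_R$. In that case, some rescaling fixes all these endpoints and maps one sequence to the other. There are at most $4k$ endpoints, and they divide the line into at most $8k+1$ points and open intervals. A type is determined by the number of entries in each of these. Lemma 6 now gives the following.

**Corollary 8.** *On each door, the sequences of length $O(k)$ have $2^{O(k)}$ types. The exits of a normal partial filling can be moved to any sequence of the same type while preserving normality, the pattern and the number of bends.*

## 5 Exploiting the Tree of Cells

### 5.1 Filling a Single Cell

A filling of a cell $R$ is *admissible* if its ports are the ports of $P$ on $R$ together with some points in the spans of the doors of $R$. We name the terminals on doors by their door and their rank on it. Two admissible fillings are *similar* if they have the same pattern, the same number of bends, and the same type on every door.

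**Lemma 9.** *Given the ports and windows on the boundary of a cell $R$, one can list admissible fillings of $R$ in time $2^{O(k)}$ so that every admissible filling with at most $ck$ edge-segments is similar to a listed one.*

*Proof.* Mark on $\partial R$ the ports of $P$ and the endpoints of all windows. Each port of $P$ has at most two windows on $\partial R$, so there are $O(k)$ marks.

Let $F$ be an admissible filling with at most $ck$ edge-segments. Add $\partial R$ to it. From each feature point in the interior of $R$ in turn, draw a segment in each unused vertical direction until it hits the current drawing. Regard all corners and junctions as vertices. We obtain a connected plane graph with $O(k)$ edges. Its inner faces have no reflex angles, so they are rectangles.

We describe $F$ by the following data:

1. this plane graph, the four corners of $R$ in it, and the direction of every edge;
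2. which edges belong to $F$, and which vertices are vertices of its pattern;
3. for each side of $R$, how the vertices on that side compare with the marks on it.

By (K1), there are $2^{O(k)}$ choices for the first two items. The third item interleaves two sorted lists of length $O(k)$ on each side, so it also has $2^{O(k)}$ choices.

Enumerate all descriptions. Each one is a system of equalities and strict inequalities between coordinates and constants. We solve it, if possible, by contracting the equalities and sorting topologically. If the solution gives an admissible filling, we list that filling.

The description of $F$ has a solution. By (K3), any solution of it is a planar drawing with the same embedding and edge directions. By item 3, the filling it contains is admissible and similar to $F$. ∎

### 5.2 The Final Step

**Lemma 10.** *BMF can be solved in time $2^{O(k)}\cdot n$.*

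*Proof.* Compute the tree of cells by (K4), and compute all windows in time $O(kn)$. If $P_R$ contains no port, then a normal filling avoids $d_R$. It then avoids all of $P_R$, because each of its components contains a terminal. We discard these subtrees. Put $k'=(2c+1)k$.

A *configuration* at a cell $R$ consists of a type on $d_R$, empty at the root, and a pattern of size at most $k'$. The record of $R$ assigns a number to some configurations. We maintain the following invariant.

> If the record of $R$ assigns $b$ to a configuration, then some normal partial filling at $R$ has this type, this pattern, and $b$ bends.

By Lemma 1 and Corollary 8, a record has $2^{O(k)}$ entries.

To compute the record of $R$, loop over the fillings $F$ listed by Lemma 9. For each $F$, choose in all possible ways one entry from the record of each child, subject to two conditions. The type of each entry must be the type of $F$ on that child's door, and the chosen patterns must have total size at most $k'$. These patterns are nonempty, so their sizes can be distributed in $2^{O(k)}$ ways. By Lemma 1, there are $2^{O(k)}$ choices altogether.

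For each choice, glue the chosen patterns to the pattern of $F$ by identifying corresponding terminals and suppressing them. If the result is a pattern of size at most $k'$, enter it with the type of $F$ on $d_R$. Its value is the number of bends of $F$ plus the values of the chosen entries. Among equal configurations, keep the smallest value. The invariant holds because, by Corollary 8, the exits of the children's partial fillings can be moved onto the ports of $F$.

We output the value of $A$ in the record of the root, or $\infty$ if there is none. The time per cell is $2^{O(k)}$, and by the invariant the output is at least the optimum.

For the converse, suppose that a filling exists. By Lemma 7, there is an optimal filling $F^*$ that is normal. Apply Lemma 3 with $\Gamma_0=\partial P$ and with $B$ a slightly shrunken copy of a cell $R$. It shows that $F^*\cap R$ has at most $ck$ edge-segments. Hence $F^*\cap R$ is similar to a listed filling. Also, $F^*$ crosses the doors of $R$ at most $2ck$ times, so these doors cut its edges into at most $k'$ pieces. Both size conditions above are therefore met.

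By induction, the record of each cell $R$ assigns to the configuration of $F^*\cap P_R$ at most the number of bends of $F^*\cap P_R$. At the root, this shows that the output is at most the optimum. ∎

Lemmas 4 and 10 together give our first main result.

**Theorem 11.** *BMOE can be solved in time $2^{O(\kappa)}\cdot n$, where $n$ is the number of feature points of $\Gamma(H)$.*

## 6 Matching Lower Bounds

We reduce from the following problem. A word $x\in\{0,1\}^N$ *matches* a row $r\in\{0,1,*\}^N$ if $r_i\in\{x_i,*\}$ for all $i$.

> **Table Consistency**
> **Input:** Nonempty sets $T_1,\dots,T_g\subseteq\{0,1,*\}^N$, called tables.
> **Problem:** Is there an $x\in\{0,1\}^N$ that matches a row of every table?

By adding columns of stars, we may assume that $N\ge g$. We construct in polynomial time an equivalent instance of BMOE with $\kappa=O(gN)$, regardless of the number of rows. The construction uses a sufficiently large absolute constant $a$. Quantities written $O(1)$ in this section do not depend on $a$.

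### 6.1 The Corridor

Let $M=4N+1$. The *code* of a row $r\in T_j$ is a word of length $M$, defined as follows.

- Position $4i-2$ holds $r_i$.
- Position $4i$ holds the complement of $r_i$, where the complement of $*$ is $*$.
- Position $2j-1$ holds $1$, and all other odd positions hold $0$.

The *text* lists the codes of $T_1$, then those of $T_2$, and so on. We put two blanks $\square\square$ before the first code, between consecutive codes, and after the last code. Now replace each symbol of the text by a word over $\{\mathsf U,\mathsf D\}$, called its *site*:
$$
0\mapsto \mathsf U^a\,\mathsf{DU}\,\mathsf U^a,\qquad
1\mapsto \mathsf D^a\,\mathsf{DU}\,\mathsf D^a,\qquad
*\mapsto \mathsf U^a\,\mathsf{DU}\,\mathsf D^a,\qquad
\square\mapsto \mathsf D^a\,\mathsf{DU}\,\mathsf U^a .
$$

The resulting word describes an $x$-monotone polyline made of *legs* of equal length. It starts with a leg going east. Each $\mathsf U$ appends a leg going north and then a leg going east. Each $\mathsf D$ appends a leg going south and then a leg going east.

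Number the legs $0,\dots,m$. Let $h_t$ be $1$, $0$ or $-1$ according to whether leg $t$ goes north, east or south. Each site contributes $\Delta=4a+4$ legs. Its *center* is the horizontal leg of its central $\mathsf D$.

The only maximal runs of fewer than $a$ equal letters are the central $\mathsf D$ of the sites $0$ and $*$, and the central $\mathsf U$ of the sites $1$ and $*$. This implies the following.

**Observation 12.** *Let $t_1<t_2<t_3\le t_1+a$. If $(h_{t_1},h_{t_2},h_{t_3})=(1,-1,1)$, then leg $t_2$ is next to the center of a site $0$ or $*$. If this triple is $(-1,1,-1)$, then leg $t_2$ is next to the center of a site $1$ or $*$.*

Give the legs length $4(2M+2)$, and thicken the polyline to a *corridor* of width $2M+2$. The drawing $\Gamma(H)$ consists of the boundary of the corridor, with $2M+1$ anchors on each of its two end sides and a pendant edge pointing outwards at each anchor. Every extension must therefore draw the missing subgraph inside the corridor.

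Given an extension, let the *gates* $\gamma_0$ and $\gamma_m$ be the two end sides. For $0<t<m$, let $\gamma_t$ be a cross-section near the middle of leg $t$ that contains no feature point. A point between $\gamma_{t-1}$ and $\gamma_t$ has *position* $t$. The positions of the two ends of an edge-segment differ by at most one.

A *turn* of a directed path is a bend or vertex at which the path changes direction. Left turns count $+1$ and right turns count $-1$. The *rotation* $\operatorname{rot}(\pi)$ of a path $\pi$ is the sum of its turns, and its *heading* at a point is the sum of the turns before that point.

**Lemma 13.** *A simple path from $\gamma_0$ to $\gamma_m$ through the interior of the corridor has heading $h_t$ when it first reaches $\gamma_t$. In particular, its rotation is $0$.*

*Proof.* Let $t>0$, and let $\theta$ be this heading. Follow the path to $\gamma_t$, and return along $\gamma_t$, the right wall and $\gamma_0$. This is a simple closed clockwise curve, so its turns sum to $-4$. The four junctions are right turns, and the wall contributes $-h_t$. Hence $\theta-4-h_t=-4$. ∎

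### 6.2 The Missing Subgraph

**Hooks.** We define our gadget by a bend-free *model drawing*. Its *core* is the path through $v_1=(0,0)$, $v_2=(0,4)$ and $v_3=(-4,4)$. Consider the polylines
$$
Q_3:\ v_1,(4,0),(4,8),(-4,8),v_3,\qquad\quad
Q_5:\ v_1,(0,-4),(8,-4),(8,12),(-8,12),(-8,4),v_3 .
$$
They make three and five left turns, respectively.

For $i\in\{3,5\}$, take the grid points of $Q_i$ whose distance along $Q_i$ from both ends is at least $3$. The *coil* $C_i$ consists of the vertices and edges of all unit grid squares incident to these points, together with two edges of length $2$ along $Q_i$ that join them to $v_1$ and $v_3$. Thus $Q_i$ is a path in $C_i$, and the two coils share only $v_1$ and $v_3$.

A *hook* consists of the core, both coils, an edge from $v_2$ to $(3,4)$, and an edge from $(5,4)$ to $(7,4)$. There are two kinds of hooks. A *marker* has nothing else. In a *reader*, the edge $v_1v_2$ is subdivided by $w=(0,2)$, and $w$ is joined to $(3,2)$. We write $w'$ for the vertex $(9,2)$ of a reader.

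In the model, a path that enters $v_1$ from the west, follows the core and leaves $v_3$ to the south turns left at $v_1$, $v_2$ and $v_3$. The rest of the hook lies on its right. A stretch can give the core any leg lengths and bring the rest of the hook arbitrarily close to it.

**Strands.** We join the $i$-th anchor from the top of $\gamma_0$ to the $i$-th anchor from the top of $\gamma_m$ by a path, called a *strand*. The strands are disjoint and directed from $\gamma_0$ to $\gamma_m$. From top to bottom, that is, from left to right in the direction of travel, they are
$$S_0,\ W_1,\ S_1,\ \dots,\ W_M,\ S_M .$$

Each *wire* $W_\ell$ runs through the cores of a sequence of disjoint hooks, from $v_1$ to $v_3$, and has no other inner vertices.

- For even $\ell$, it is a *data wire*. It has $2g+1$ hooks, which alternate between markers and readers and begin with a marker.
- For odd $\ell$, it is a *control wire*. It has $g$ consecutive pairs of hooks. The $j$-th pair is (reader, marker) if $\ell=2j-1$, and (marker, reader) otherwise.

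Let $R_{\ell,j}$ be the $j$-th reader of $W_\ell$.

The inner vertices of each *spacer* $S_\ell$ form $g$ consecutive groups, each of the form $u_0,\dots,u_{\Delta+3}$. For the $j$-th group we add the following paths, called *tethers*:

- a long tether with $\Delta+4$ inner vertices from $u_0$ to $u_{\Delta+3}$;
- if $\ell\ge1$, a short tether from the vertex $w'$ of $R_{\ell,j}$ to $u_0$;
- if $\ell<M$, a short tether from $u_{\Delta+1}$ to the vertex $w$ of $R_{\ell+1,j}$.

A short tether has $c'$ inner vertices. The constant $c'$ does not depend on $a$ and is fixed in the proof of Lemma 15.

This completes $G$. It is simple, connected and planar, has maximum degree four, and satisfies $\kappa=O(gN)$.

**The budget.** For a strand $\pi$, let $f_\pi$ be the number of its inner vertices other than the vertices $w$ of readers. Let $e_\pi$ be its number of hooks, rounded up to an even number. We set
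$$\beta=\sum_\pi\,(m+e_\pi-f_\pi).$$

In an extension, the *turns of a hook* are the turns of its wire from $v_1$ to $v_3$ inclusive. We denote their sum by $\rho$.

**Lemma 14.** *Every extension has the following properties.*

1. *If at least one coil of a hook has no bend, then $|\rho|\ge3$.*
2. *The wire does not turn at the vertex $w$ of a reader.*
3. *If neither coil of a reader has a bend, then $\rho=3$.*

*Proof.* Suppose that $C_i$ has no bend. Then each of its squares is drawn as a rectangle, and two rectangles with a common edge lie on opposite sides of it. The squares are connected through common edges. So, up to one rotation or reflection of the plane, all their edges have the same directions as in the model. The same holds for the two end edges, since each uses the only remaining direction at a vertex of degree four. Hence $\operatorname{rot}(Q_i)=\pm i$.

There are four internally disjoint paths between $v_1$ and $v_3$: the core, $Q_3$, $Q_5$, and a path $Q_\infty$ through the rest of the wire and $H$. They cut the sphere into four regions, each bounded by two cyclically consecutive paths. The interior of $Q_3$ is connected to that of the core, and to that of $Q_5$, without meeting the other paths. So $Q_3$ is opposite to $Q_\infty$ at both $v_1$ and $v_3$.

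By Lemma 13, rerouting the wire through $Q_3$ or $Q_5$ does not change its rotation. The route through $Q_3$ is straight at $v_1$ and $v_3$. The route through $Q_5$ turns right at both vertices if $Q_5$ lies on the right of the wire, and left at both otherwise. Therefore
$$\rho=\operatorname{rot}(Q_3)=\operatorname{rot}(Q_5)\mp2,$$
with the minus sign if $Q_5$ lies on the right. This proves (1).

In a reader of $W_\ell$, the part of the hook outside the core is connected and tethered to $S_\ell$. Thus it lies on the right of the wire. The tether at $w$ leads to $S_{\ell-1}$ and lies on the left. So $w$ has an edge on each side of the wire, which proves (2). Under the hypothesis of (3), we get $\rho\in\{3,-3\}\cap\{3,-7\}$. ∎

### 6.3 Correctness of the Reduction

**Lemma 15.** *If some $x$ matches a row of every table, then there is a $\beta$-extension.*

*Proof.* Choose a matching row in each table. Begin by drawing the strands parallel to the corridor, with $m$ turns each.

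Assign a bit to every reader. The readers of $W_{4i-2}$ get $x_i$, and those of $W_{4i}$ get $1-x_i$. On a control wire, $R_{\ell,j}$ gets $1$ exactly if $\ell=2j-1$. We place $R_{\ell,j}$ in the $\ell$-th site of the code of the row chosen in $T_j$. The symbol of that site is the reader's bit or $*$.

If the bit is $1$, the site contains the factor $\mathsf{DUD}$. Insert a short westward step into the northward leg of this factor. The headings there become
$$-1,\ 0,\ 1,\ 2,\ 1,\ 0,\ -1 .$$
Put the reader on the three left turns and the following marker, mirrored, on the three right turns.

If the bit is $0$, the site contains the factor $\mathsf{UDU}$. Insert a short westward step into its southward leg, which gives the headings
$$1,\ 0,\ -1,\ -2,\ -1,\ 0,\ 1 .$$
Put the preceding marker on the three right turns and the reader on the three left turns.

On a data wire, the first or the last marker is left over. Put it in the first or the last site of the text, respectively. There, a westward step in the central $\mathsf U$ creates three consecutive left turns. Draw all hooks very close to their cores.

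Next consider the $j$-th group of $S_\ell$. Put $u_0$ on the right turn that begins the central $\mathsf D$ of the $\ell$-th site of the chosen code. For $\ell=0$, use the blank just before the code. Put $u_1,\dots,u_{\Delta+3}$ on the subsequent turns. Then $u_0$ and $u_{\Delta+3}$ are right turns, so their two free directions are on the left of the spacer. The vertex $u_{\Delta+1}$ is a left turn, so its free directions are on the right. Draw the long tether closely along the left of the spacer. It makes $\Delta+4$ turns, one at each inner vertex.

Each short tether must join two free directions that open into the same region between two consecutive strands, near the center of one site. No other short tether uses that place. The local drawing has $O(1)$ feature points, so there are only finitely many such situations up to stretches. Hence a constant number $c'$ of turns always suffices. We put inner vertices of the tether at its turns, and any remaining ones on its straight parts.

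Now all bends lie on strands. A strand $\pi$ has $m+e_\pi$ turns, and $f_\pi$ of them are vertices. Thus there are exactly $\beta$ bends. ∎

For the converse, fix a $\beta$-extension. A hook is *broken* if both of its coils have a bend. A turn of a strand is *inner* if the headings before and after it both lie in $\{-1,0,1\}$, and *outer* otherwise. A hook is *regular* if it is not broken and has exactly one outer turn. A *defect* of a strand is a hook that is not regular, or an outer turn that belongs to no hook. Finally, *block $t$* of a strand is its part between its first visits to $\gamma_{t-1}$ and $\gamma_t$.

**Lemma 16.** *Every $\beta$-extension has the following properties.*

1. *The only bends outside the strands are two in each broken hook, and every spacer turns at all its inner vertices.*
2. *Each data wire has exactly one defect, and no other strand has a defect.*
3. *Each block has exactly one inner turn and at most four outer turns.*

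*Proof.* Let a strand $\pi$ have $i_\pi$ inner turns, $o_\pi$ outer turns and $\eta_\pi$ hooks, of which $b_\pi$ are broken. By Lemma 13, every block contains an inner turn, so $i_\pi\ge m$. The headings form a closed walk on $\mathbb Z$. Such a walk uses every unit step an even number of times, so $o_\pi$ is even.

By Lemma 14(1), every unbroken hook has an outer turn. Thus $o_\pi\ge\eta_\pi-b_\pi$. The even number $o_\pi+2b_\pi$ is therefore at least $e_\pi$. By Lemma 14(2), at most $f_\pi$ turns of $\pi$ are vertices. Hence the total number of bends is at least
$$\sum_\pi\,(i_\pi+o_\pi-f_\pi+2b_\pi)\ \ge\ \sum_\pi\,(m+e_\pi-f_\pi)\ =\ \beta .$$
All these estimates must be tight. This gives (1), as well as $i_\pi=m$ and $o_\pi+2b_\pi=e_\pi$.

If $\eta_\pi$ is even, it follows that $b_\pi=0$ and $o_\pi=\eta_\pi$, so there is no defect. If $\eta_\pi$ is odd, then either $b_\pi=1$ and $o_\pi=\eta_\pi-1$, or $b_\pi=0$ and $o_\pi=\eta_\pi+1$. In both cases there is exactly one defect, and it contains at most two outer turns. This proves (2).

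Since $i_\pi=m$, each block has exactly one inner turn. A regular hook has at least two inner turns, so it does not fit into one block. Hence a block meets at most two regular hooks. These contribute at most two outer turns, and the defect contributes at most two more. This proves (3). ∎

**Lemma 17.** *If there is a $\beta$-extension, then some $x$ matches a row of every table.*

*Proof.* We first pair up the hooks, then locate the readers, and finally compare the rows they select.

*Couples.* In a regular hook, the first and last headings differ by at least $3$. So one of them lies outside $\{-1,0,1\}$, and the only outer turn is at that end of the hook. This leaves two possibilities. An *opener* leads from heading $\mp1$ to $\pm2$, and a *closer* leads from $\pm2$ to $\mp1$.

Follow a wire from its start until its defect, if it has one. The first hook is an opener. After it, any turn would be outer, so the wire runs straight to the second hook, which is a closer. The same holds for the third and fourth hooks, and so on. We call such a pair a *couple*. Symmetrically, the hooks after the defect are paired into couples starting from the end of the wire.

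We say that a reader *reads $0$* if it is the closer of a couple, and *reads $1$* if it is the opener of a couple. We have shown:

- On a control wire, $R_{\ell,j}$ reads $1$ if $\ell=2j-1$, and reads $0$ otherwise.
- On a data wire, the readers before the defect read $0$, and those after it read $1$.

*Positions.* By Lemma 16(3), every point of block $t$ has position $t\pm O(1)$. The vertices of a hook are connected by $O(1)$ edges outside the wire, and these edges have at most two bends in total. So the positions of these vertices differ by $O(1)$, and the same holds for the vertices of a couple. We define the position of a reader to be that of its vertex $w$.

Truncate the heading of a strand to the range $[-1,1]$. The truncated heading changes exactly at inner turns. By Lemmas 13 and 16(3), a point preceded by exactly $t$ inner turns has truncated heading $h_t$ and lies in block $t$ or $t+1$.

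Suppose that a reader reads $0$. By Lemmas 16(1) and 14(3), it has $\rho=3$. So the headings just before its couple, between the two hooks, and just after the couple are $1$, $-2$ and $1$. This gives indices $t_1<t_2<t_3$, all within $O(1)$ of the reader's position, with $(h_{t_1},h_{t_2},h_{t_3})=(1,-1,1)$. If the reader reads $1$, the headings are $-1$, $2$ and $-1$, and the triple is $(-1,1,-1)$. Since $a$ is large, Observation 12 yields:

> (∗) A reader that reads $b$ is within $O(1)$ positions of the center of a site with symbol $b$ or $*$.

Now consider the $j$-th group of $S_\ell$, where $1\le\ell<M$. A spacer has one turn per block, so $u_0,\dots,u_{\Delta+3}$ lie in strictly increasing blocks. The long tether has no bend, so the positions of its ends differ by at most $\Delta+5$. Hence the position of $u_{\Delta+1}$ exceeds that of $u_0$ by $\Delta\pm O(1)$. The short tethers have no bends either, and we obtain:

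> (∗∗) The position of $R_{\ell+1,j}$ exceeds that of $R_{\ell,j}$ by $\Delta\pm O(1)$.

*Rows.* Fix $j$. Statement (∗) applies to $R_{\ell,j}$ for every odd $\ell$. The centers of consecutive sites are $\Delta$ positions apart, and $\Delta$ is much larger than the error terms. By (∗∗), the readers $R_{1,j},\dots,R_{M,j}$ therefore lie near the centers of $M$ consecutive sites.

The odd-numbered ones among these sites, including the first and the last, are not blank. Since blanks come in pairs, none of the $M$ sites is blank, and so they form a code. The reader $R_{2j-1,j}$ reads $1$, so by (∗) this is the code of a row $r^j\in T_j$.

Suppose that $j<j'$ and $\{r^j_i,r^{j'}_i\}=\{0,1\}$ for some $i$. Then, for one $\ell\in\{4i-2,4i\}$, the reader $R_{\ell,j}$ lies at a site $1$ and $R_{\ell,j'}$ lies at a site $0$. By (∗), $R_{\ell,j}$ does not read $0$, so it is not before the defect of $W_\ell$. Then $R_{\ell,j'}$ is after the defect and reads $1$, which contradicts (∗). Hence the rows $r^1,\dots,r^g$ conflict in no column, and some $x$ matches all of them. ∎

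We can now prove our second main result.

**Theorem 18.** *Unless ETH fails, BMOE cannot be solved in time $2^{o(\kappa)}\cdot n^{O(1)}$. Unless $\mathsf{NP}\subseteq\mathsf{coNP/poly}$, BMOE parameterized by $\kappa$ has no polynomial kernel.*

*Proof.* Suppose that there is an algorithm with this running time. Take a 3-CNF formula on $N$ variables and a constant $b\ge3$. Split the variables into $b$ groups of size at most $\lceil N/b\rceil$. For each triple of groups, create a table. Its rows are the assignments to these groups that satisfy all clauses contained in them, with stars in the other columns. If a table is empty, we reject. Otherwise, the formula is satisfiable exactly if the tables are consistent.

There are $g=\binom b3$ tables, which is a constant. By Lemmas 15 and 17, we obtain an equivalent instance of BMOE with $\kappa=O(b^3N)$. Its size and construction time are $2^{O(N/b)}N^{O(1)}$, with hidden constants independent of $b$. For every fixed $b$, we can thus solve 3-SAT in time $2^{O(N/b)+o(N)}$. For large $b$, this contradicts ETH.

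For the second claim we use cross-composition [4]. It suffices to transform, in polynomial time, any list of 3-CNF formulas on variables $x_1,\dots,x_\nu$ into one instance with $\kappa=\nu^{O(1)}$ that is positive exactly if at least one formula is satisfiable.

Introduce a variable $z_C$ for each of the $O(\nu^3)$ possible clauses $C$. One table has a row for each formula. This row sets $z_C=1$ if $C$ occurs in the formula, sets $z_C=0$ otherwise, and has stars for $x_1,\dots,x_\nu$. For each $C$, another table with at most four rows expresses $\neg z_C\vee C$. These tables are consistent exactly if some formula is satisfiable. Lemmas 15 and 17 give an equivalent instance of BMOE with $\kappa=O(\nu^6)$. ∎

## 7 Concluding Remarks

Under ETH, the optimal dependence of BMOE on the size of the missing subgraph is $2^{\Theta(\kappa)}$, and it can be combined with a linear dependence on the size of the given drawing. We have not tried to optimize the base of the exponential, which is large.

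Two questions remain. First, the reduction needs a bend budget at least proportional to the length of the corridor. It therefore leaves open whether a subexponential algorithm or a polynomial kernel exists for the parameter $\kappa+\beta$. Second, like [3], we require $H$ to be connected. This is used in Lemma 3 and in the tree structure of the cells, and it would be interesting to settle the case where only $G$ is connected.
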